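\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sS}{\mathsf S}
\newcommand{\kA}{\mathcal A}
\newcommand{\dE}{\mathfrak E}
\newcommand{\dF}{\mathfrak F}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{center}
{\large Cohomology Systems of Finite Polyhedra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

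\begin{abstract}
The cohomology system of a finite polyhedron consists of its integral cochain complex, taken up to homotopy, and the Steenrod square $\Sq^2$. We classify such systems by strings and bands, with no restriction on dimension or torsion. As a corollary we classify finite spectra after smashing with the first Postnikov section of the sphere. This extends the theorem of Whitehead and Chang from three consecutive dimensions to any number of them. We realize strings and bands of arbitrary length by finite spectra. We also show that the next Postnikov section at the prime $2$, and the first non-trivial one at any odd prime, lead to wild problems.

\emph{Key words:} Steenrod square; higher Bockstein operations; stable homotopy types; tame matrix problems.
\end{abstract}

\section{Introduction}

Let $X$ be a finite polyhedron or, more generally, a finite spectrum. Its reduced cochain complex $C$ and the operation $s=\Sq^2$ have the following properties:
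\begin{enumerate}
\item $C$ is a bounded complex of finitely generated free abelian groups.
\item $s$ is a linear operator of degree $2$ on $H(C)=H^*(C/2C)$.
\item $s^2=bsb$, where $b$ is the Bockstein operator on $H(C)$ (the Adem relation).
\end{enumerate}
We call any such pair $(C,s)$ a \emph{cohomology system}, or just a \emph{system}, and denote the system of $X$ by $\sS(X)$. Morphisms are homotopy classes of cochain maps which commute with $s$ on $H(C)$. Thus a system records $\Sq^2$ together with the cohomology with all cyclic coefficients, the coefficient homomorphisms and the Bockstein operations of all orders.

Whitehead \cite{W} proved that, in the stable range, this invariant determines the homotopy type of a polyhedron with cells in three consecutive dimensions. Chang \cite{C} listed the indecomposable systems in that case. For arbitrary polyhedra, Chang and Whitehead \cite{CW} extracted numerical invariants from the system. Baues and Hennes \cite{BH} classified stable homotopy types in four consecutive dimensions, and Henn \cite{H} treated a bounded range at each odd prime. In five consecutive dimensions the classification of homotopy types is already wild, see \cite{D}. As far as we know, no complete set of invariants of cohomology systems was available beyond the range of \cite{BH}. These systems are what one computes for Khovanov spectra \cite{LS,LOS}, where the results are expressed through the lists of Chang and Baues--Hennes.

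We give the complete list in all dimensions (Theorem \ref{main}). Its topological meaning is the following. Let $P=\tau_{\le1}\Sph$ be the ring spectrum obtained from the sphere by killing all homotopy groups above $\pi_1$. Then $\sS(X)$ is a complete invariant of the $P$-module $P\wedge X$, and the list describes the unique decomposition of this module into indecomposables. Theorem \ref{wild} shows that one cannot go higher in the Postnikov tower.

If one forgets the higher Bockstein operations, a system becomes a module over the subalgebra
$$\kA(1)=\FF_2\langle b,s\rangle/(b^2,\ s^2+bsb)$$
of the Steenrod algebra. This algebra is semidihedral, and finite dimensional modules over such algebras were classified by Bondarenko and Drozd \cite{BoD} and by Crawley-Boevey \cite{CB3}; see \cite{A} for a class of infinite graded modules. The idea of exchanging the semidihedral relation for a pair of incomparable subspaces comes from \cite{BoD,CB3}. We need a version of this exchange which respects the integral structure, and we prove it from scratch. The integral structure changes the answer substantially: there are indecomposable systems of arbitrary length whose $\kA(1)$-module is a sum of two-dimensional ones (Example \ref{band}). To encode complexes over a hereditary ring by a bunch of semi-chains we use the formalism of \cite[Section 5 and Appendix B]{BuD}.

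Two examples will be used throughout.

\begin{example}
The \emph{elementary complexes} are $\ZZ$, placed in one degree, and $\ZZ\xrightarrow{q}\ZZ$, placed in two adjacent degrees, where $q$ is a prime power. With $s=0$ they are the systems of spheres and Moore spectra. Every complex $C$ as above is homotopy equivalent to a direct sum of elementary ones. The simplest spectrum with $s\ne0$ is $C\eta=S^0\cup_\eta e^2$.
\end{example}

\begin{example}\label{joker}
Let $i$ be the bottom cell of $S^0\cup_2e^1$, and let $\tilde\eta$ be a map from $S^2$ to this spectrum which projects to $\eta$ on the top cell. Attach $e^2$ by $i\eta$ and $e^3$ by $\tilde\eta$. The classical relation $2\tilde\eta=i\eta^2$ allows us to attach $e^4$ by $\eta$ to $e^2$ and by degree $2$ to $e^3$. The result is a \emph{Joker} spectrum $J$, see \cite{B}. Its cohomology has a basis $x_0,\dots,x_4$ with
$$bx_0=x_1,\quad bx_3=x_4,\quad sx_0=x_2,\quad sx_1=x_3,\quad sx_2=x_4 .$$
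Here $s^2\neq 0$. The middle cell $e^2$ is the top cell of a subcomplex $C\eta$ and the bottom cell of a quotient $\Sigma^2C\eta$.
\end{example}

Except in Section 6 and the Appendix, vector spaces are finite dimensional over $\FF_2$. Subspaces of graded spaces, and maps between them, are homogeneous.

\section{The main construction}

We pass from $P$-modules to systems, and from systems to vector spaces with filtrations. Neither step loses isomorphism classes.

\begin{theorem}\label{full}
The rule $P\wedge X\mapsto\sS(X)$ defines a contravariant additive functor on the homotopy category of $P$-modules of the form $P\wedge X$, with $X$ finite. This functor is full, and its kernel is an ideal of square zero.
\end{theorem}

\begin{proof}
Morphisms $P\wedge X\to P\wedge Y$ are homotopy classes of maps $X\to P\wedge Y$. Homotopy classes $\tilde f:X\to H\ZZ\wedge Y$ are the same as homotopy classes of cochain maps $f:C^*(Y)\to C^*(X)$. Extension of scalars along $P\to H\ZZ$ sends the former to the latter. We determine its image.

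Let $\iota\in H^0(H\ZZ;\FF_2)$ be the generator. There is a cofibre sequence
$$\Sigma H\FF_2\longrightarrow P\longrightarrow H\ZZ\xrightarrow{\Sq^2\iota}\Sigma^2H\FF_2 .$$
So $\tilde f$ lifts to $P\wedge Y$ if and only if the composite $X\to\Sigma^2H\FF_2\wedge Y$ is null. A basis of $H^*(Y;\FF_2)$ splits this target into suspensions of $H\FF_2$. Hence the condition says that $\tilde f^*(\Sq^2\iota\times y)=0$ for all $y\in H^*(Y;\FF_2)$. We have $\tilde f^*(\iota\times y)=f(y)$ and $\Sq^1\iota=0$, so the Cartan formula gives
$$\tilde f^*(\Sq^2\iota\times y)=\Sq^2f(y)+f(\Sq^2y).$$
Thus the image consists exactly of the morphisms of systems.

Put $I=\Sigma H\FF_2$. Its $P$-module structure comes from $H\ZZ$. Suppose that $g:N\to N'$ and $g':N'\to N''$ vanish after extension of scalars. Then $g$ factors through $I\wedge_PN'$, and $I\wedge_Pg'=0$. Therefore $g'g=0$.
\end{proof}

\begin{corollary}\label{top}
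The $P$-modules $P\wedge X$ and $P\wedge Y$ are equivalent if and only if $\sS(X)\cong\sS(Y)$. Every direct decomposition of $\sS(X)$ lifts to $P\wedge X$. Direct summands of such modules are determined by their systems.
\end{corollary}

\begin{proof}
Idempotents split both for $P$-modules and for systems. So the functor extends to direct summands, and it remains full with kernel of square zero. Invertibility and idempotents lift modulo such an ideal.
\end{proof}

\begin{definition}
A \emph{Bockstein space} is a graded vector space $H$ with subspaces
$$0=B_0\subseteq B_1\subseteq B_2\subseteq\dots\subseteq Z_2\subseteq Z_1\subseteq Z_0=H$$
and isomorphisms $\beta_r:Z_{r-1}/Z_r\to B_r/B_{r-1}$ of degree $1$, for $r\ge1$. We put $Z_\infty=\bigcap Z_r$ and $B_\infty=\bigcup B_r$, and write $b$ for the operator on $H$ given by $\beta_1$. An \emph{Adem space} is a Bockstein space with an operator $s$ of degree $2$ such that $s^2=bsb$.
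\end{definition}

The Bockstein spectral sequence makes $H(C)$ a Bockstein space. Namely, $Z_r$ consists of the classes $[c]$ with $dc\in2^{r+1}C$, the space $B_r$ consists of the classes $[c]$ with $2^rc\in dC$, and $\beta_r[c]=[2^{-r}dc]$. So a system gives an Adem space.

\begin{proposition}\label{bock}
Every Adem space comes from a system. Two systems are isomorphic if and only if they have isomorphic Adem spaces and isomorphic odd torsion in integral cohomology.
\end{proposition}

\begin{proof}
Choose bases of the subquotients of the filtration which are matched by the $\beta_r$, and lift them to $H$. This writes a Bockstein space as a sum of those of elementary complexes, which proves the first claim.

Elementary complexes with odd $q$ have $H(C)=0$ and split off from any system. So let $C,C'$ be sums of elementary complexes without odd torsion. It remains to lift an isomorphism of Bockstein spaces $\varphi:H(C)\to H(C')$ to a homotopy equivalence $f$.

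Consider a summand of $C$ with basis $x,y$ and $dx=2^ry$. Represent $\varphi[x]$ by a cochain $c$ with $dc=2^rc'$. Then $\varphi[y]-[c']\in B_{r-1}$, so this class equals $[c'']$ with $2^{r-1}c''=da$. Put $f(x)=c+2a$ and $f(y)=c'+c''$. This commutes with $d$ and lifts $\varphi$ on the summand.

Let $C_0\subseteq C$ and $C_0'\subseteq C'$ be the sums of the one-term summands. The space $Z_\infty$ consists of reductions of cocycles, and $\varphi$ induces an isomorphism $C_0/2\to C'_0/2$ on $Z_\infty/B_\infty$. Since $GL_n(\ZZ)\to GL_n(\FF_2)$ is onto, we can lift $\varphi$ on $C_0$ to a map into the cocycles of $C'$ whose component $C_0\to C_0'$ is invertible. Now $f$ is a quasi-isomorphism both modulo $2$ and after inverting $2$. Hence it is a homotopy equivalence.
\end{proof}

Adem spaces form an additive category with finite morphism sets and split idempotents, so the Krull--Schmidt theorem holds for them. By Proposition \ref{bock}, systems also decompose uniquely into indecomposables.

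\begin{remark}\label{hom}
We have $Z_1=\ker b$ and $B_1=\im b$. Thus a Bockstein structure consists of $b$ and of further data on the homology $\ker b/\im b$. A map commuting with $b$ is a morphism if it respects these data on homology. In particular, a $b$-invariant decomposition $H=H'\oplus H''$ in which $H''$ is $b$-acyclic is a decomposition of Bockstein spaces.
\end{remark}

\section{Elimination of the Adem relation}

The algebra $\kA(1)$ is self-injective and $b$-acyclic, and its socle is spanned by $s^3$, see \cite{M}. If $x$ is a homogeneous element of an Adem space and $s^3x\ne0$, then $x$ generates a free direct summand of the $\kA(1)$-module. By Remark \ref{hom} it is a direct summand of the Adem space. We call this summand, and the corresponding indecomposable system, \emph{free}. It remains to study Adem spaces with $s^3=0$. In such a space
\begin{equation}\label{rel}
b^2=bs^2=s^2b=s^3=bsbs=sbsb=0 .
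\end{equation}

\begin{definition}
A \emph{marked space} is a Bockstein space $K$ with an operator $t$ of degree $2$ and two subspaces $L,M$ such that
$$t^2=0,\qquad L\cap M=\im t,\qquad L+M=\ker t .$$
It is \emph{admissible} if $btb=0$.
\end{definition}

Let $K$ be admissible and put $U=M/\im t$. We shall make each element of $U$ the middle class of a Joker. Choose a section $\sigma:U\to M$. Choose also a map $\pi:K\to U$ which vanishes on $L$ and is the projection on $M$. Then
\begin{equation}\label{sp}
\pi\sigma=1,\qquad t\sigma=0,\qquad \pi t=0 .
\end{equation}
Put
$$\hat K=K\oplus U_{-2}\oplus U_{-1}\oplus U_1\oplus U_2 ,$$
where $U_i$ is a copy of $U$, and the copy $u_i$ of $u$ has degree $\deg u+i$. As a Bockstein space, $\hat K$ is the sum of $K$ and the acyclic space with
$$bu_{-2}=u_{-1},\qquad bu_1=u_2 .$$
For $k\in K$ and $u\in U$ define
\begin{equation}\label{s}
sk=tk+(\pi k)_2,\qquad su_{-2}=\sigma u,\qquad su_{-1}=u_1,\qquad su_1=su_2=0 .
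\end{equation}
By \eqref{sp} and admissibility, both $s^2$ and $bsb$ send $u_{-2}$ to $u_2$ and vanish on the other four summands. So $\hat K$ is an Adem space with $s^3=0$.

\begin{theorem}\label{red}
The construction $K\mapsto\hat K$ is a bijection between isomorphism classes of admissible marked spaces and isomorphism classes of Adem spaces with $s^3=0$. It preserves direct sums, and hence indecomposability.
\end{theorem}

Additivity is clear. The other assertions are the next three lemmas.

\begin{lemma}
The isomorphism class of $\hat K=\hat K(\sigma,\pi)$ does not depend on $\sigma$ and $\pi$.
\end{lemma}

\begin{proof}
Another section has the form $\sigma'=\sigma+t\phi$, with $\phi:U\to K$ of degree $-2$. Replacing $\phi$ by $\phi+\sigma\pi\phi$, we may assume $\pi\phi=0$. Define $\hat K(\sigma',\pi)\to\hat K(\sigma,\pi)$ as the identity on $K\oplus U_2$, and by
$$u_{-2}\mapsto u_{-2}+\phi u,\qquad u_{-1}\mapsto u_{-1}+b\phi u,\qquad u_1\mapsto u_1+sb\phi u .$$
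It commutes with $b$ and $s$, because $s(u_{-2}+\phi u)=\sigma'u$ and $bsb\phi u=s^2b\phi u=0$.

Another choice $\pi'$ agrees with $\pi$ on $\ker t$, so $\pi'=\pi+\psi t$, with $\psi:K\to U$ of degree $-2$. Replacing $\psi$ by $\psi+\psi\sigma\pi$, we may assume $\psi\sigma=0$. Define $\Phi:\hat K(\sigma,\pi')\to\hat K(\sigma,\pi)$ as the identity on $U_{-1}\oplus U_1\oplus U_2$, and by
$$\Phi k=k+(\psi k)_2+(\psi bk)_1+(\psi btk)_{-1},\qquad
\Phi u_{-2}=u_{-2}+(\psi b\sigma u)_{-1}.$$
Write $s'$ for the operator on the source. Using $btb=0$ we get
\begin{align*}
b\Phi k&=bk+(\psi bk)_2=\Phi bk,\\
s\Phi k&=tk+(\pi k)_2+(\psi btk)_1=\Phi s'k,\\
s\Phi u_{-2}&=\sigma u+(\psi b\sigma u)_1=\Phi s'u_{-2}.
\end{align*}
The remaining commutation relations are immediate.

Both maps are unitriangular and induce the identity on $\ker b/\im b$. By Remark \ref{hom} they are isomorphisms of Adem spaces.
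\end{proof}

\begin{lemma}
Every Adem space $H$ with $s^3=0$ is isomorphic to some $\hat K$.
\end{lemma}

\begin{proof}
Let $U$ be $\im s^2$ with degrees lowered by $2$, and write $u\mapsto u_2$ for its embedding into $H$. Choose $j:U\to H$ and $\lambda:H\to U$ of degree $-2$ with $s^2ju=u_2$ and $\lambda u_2=u$. For $x\in\kA(1)$ put $[x]=\lambda xj$, an operator on $U$. Thus $[s^2]=[bsb]=1$.

Make the following replacements in turn, computing the brackets anew each time:
$$
\begin{array}{ll}
j\mapsto j+bj[bs],&\text{after which }[bs]=0;\\
j\mapsto j+sj[s],&\text{after which }[s]=0;\\
\lambda\mapsto\lambda+[sb]\lambda b,&\text{after which }[sb]=0;\\
\lambda\mapsto\lambda+[b]\lambda bs,&\text{after which }[b]=0;\\
\lambda\mapsto\lambda+[1]\lambda s^2,&\text{after which }[1]=0.
\end{array}
$$
By \eqref{rel}, no step changes $s^2j$ or $\lambda s^2$. No step destroys an earlier equality: the third step adds $[sb][bs]=0$ to $[s]$, and all other corrections vanish by \eqref{rel}.

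Put $u_{-2}=ju$, $u_{-1}=bju$ and $u_1=sbju$. Define
$$\lambda_{-2}=\lambda s^2,\qquad\lambda_{-1}=\lambda bs,\qquad\lambda_1=\lambda b,\qquad\lambda_2=\lambda .$$
The five equalities and \eqref{rel} give $\lambda_iu_l=\delta_{il}u$. Hence
$$H=K\oplus U_{-2}\oplus U_{-1}\oplus U_1\oplus U_2,\qquad K=\bigcap_i\ker\lambda_i .$$
The space $K$ is $b$-invariant, since $\lambda_2b=\lambda_1$, $\lambda_{-1}b=\lambda_{-2}$ and $\lambda_1b=\lambda_{-2}b=0$. Moreover $bu_{-2}=u_{-1}$ and $bu_1=u_2$. By Remark \ref{hom}, $H$ is the sum of the Bockstein space $K$ and an acyclic one.

The map $\sigma=sj$ takes values in $K$, because $[s]=[bs]=0$. Let $\pi$ be the restriction of $\lambda s$ to $K$; then $\pi\sigma=1$. For $k\in K$ we have $\lambda_1sk=\lambda_{-1}k=0$ and $\lambda_{-1}sk=\lambda_{-2}sk=0$. Therefore $sk=tk+(\pi k)_2$ with $tk\in K$. The other formulas \eqref{s} follow from the definitions and \eqref{rel}.

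Finally, $s^2k=(\lambda_{-2}k)_2=0$. Expanding $s^2k$ and $bsbk$ gives $t^2=0$, $\pi t=0$ and $btb=0$. The equality $s\sigma u=u_2$ gives $t\sigma=0$. So $L=\ker t\cap\ker\pi$ and $M=\im t+\sigma U$ make $K$ an admissible marked space with $\hat K\cong H$.
\end{proof}

\begin{lemma}
If $\hat K\cong\hat K'$, then $K\cong K'$.
\end{lemma}

\begin{proof}
Consider graded spaces with operators $b,t$, subspaces $L,M$, nested subspaces $B_r,Z_r$ for $r\ge1$, and isomorphisms $\beta_r$ for $r\ge2$. We impose no relations between the operators and the subspaces. These objects form a Krull--Schmidt category $\mathcal C$, which contains marked spaces as a full subcategory.

For an Adem space $H$ with $s^3=0$, make $G(H)=\ker s^2/\im s^2$ an object of $\mathcal C$ as follows. The operators $b,t$ are induced by $b,s$, and
$$L=\ker s/\im s^2,\qquad M=\im s/\im s^2 .$$
The remaining data are inherited from $H$, which is possible since $\im s^2\subseteq B_1$ and $Z_1\subseteq\ker s^2$. This construction is functorial.

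For $H=\hat K$ formulas \eqref{s} give
\begin{gather*}
\ker s^2=K\oplus U_{-1}\oplus U_1\oplus U_2,\qquad\im s^2=U_2,\\
\ker s=L\oplus U_1\oplus U_2,\qquad\im s=M\oplus U_1\oplus U_2 .
\end{gather*}
Hence $G(\hat K)=K\oplus Q(U)$ in $\mathcal C$. Here $Q(U)=U_{-1}\oplus U_1$ has $b=0$, $tu_{-1}=u_1$, $L=M=U_1$ and $B_r=Z_r=U_{-1}$. It depends only on the graded space $U$, which is determined by $\im s^2$. So $\hat K\cong\hat K'$ implies $K\oplus Q(U)\cong K'\oplus Q(U)$, and we cancel $Q(U)$.
\end{proof}

\section{Matrix problem for a general system}

Each homogeneous component of a marked space carries two filtrations. We label their subquotients, in the order of inclusion, by the chains
\begin{align*}
\dE&=\{\beta_1^\inn<\beta_2^\inn<\dots<\infty<\dots<\beta_2^\out<\beta_1^\out\},\\
\dF&=\{t^\inn<*<t^\out\}.
\end{align*}
The letters $\beta_r^\inn$, $\infty$, $\beta_r^\out$ stand for $B_r/B_{r-1}$, $Z_\infty/B_\infty$, $Z_{r-1}/Z_r$. The letters $t^\inn$ and $t^\out$ stand for $\im t$ and $K/\ker t$. The letter $*$ stands for the pair $L/\im t$, $M/\im t$. Take copies $\dE_n,\dF_n$ of these chains for all $n\in\ZZ$, and put
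\begin{equation}\label{bunch}
\beta_r^\out(n)\sim\beta_r^\inn(n+1),\qquad t^\out(n)\sim t^\inn(n+2),\qquad *(n)\sim *(n).
\end{equation}
This is a bunch of semi-chains (see the Appendix). It is convenient to draw its strings and bands as graphs.

\begin{definition}
A \emph{diagram} is a non-empty finite connected graph $w$ whose vertices have integer degrees. Its edges are of three kinds:
\begin{enumerate}
\item arrows labelled $\beta_r$, $r\ge1$, which raise the degree by $1$;
\item arrows labelled $t$, which raise the degree by $2$;
\item \emph{dotted} edges, which join vertices of equal degree and may be loops.
\end{enumerate}
Each vertex meets at most one edge of the first kind, and exactly one edge of the other two kinds. A diagram is \emph{admissible} if it contains no oriented path
$$\bullet\xrightarrow{\beta_1}\bullet\xrightarrow{\ t\ }\bullet\xrightarrow{\beta_1}\bullet .$$
\end{definition}

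A vertex $v$ has two letters, $\varepsilon(v)\in\dE$ and $\zeta(v)\in\dF$. They record the arrows entering or leaving $v$. We put $\varepsilon(v)=\infty$ if there is no $\beta$-arrow at $v$, and $\zeta(v)=*$ if $v$ meets a dotted edge. Let $\rho v$ be the other end of the $\beta$-arrow at $v$, and $\theta v$ the other end of its second edge; for a loop $\theta v=v$. Walking away from $v$ we read the sequence
$$\omega(v)=\bigl(\varepsilon(v),\ \zeta(\rho v),\ \varepsilon(\theta\rho v),\ \zeta(\rho\theta\rho v),\ \dots\bigr),$$
which stops only when it reaches the letter $\infty$. We call $w$ \emph{primitive} if distinct vertices have distinct quadruples $\bigl(\deg v,\zeta(v),\omega(v),\omega(\theta v)\bigr)$.

A diagram is either a path, possibly with loops at its ends (a \emph{string}), or a cycle (a \emph{band}). We attach to it an algebra $\Lambda_w$:
$$
\begin{array}{l|l}
w&\Lambda_w\\ \hline
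\text{string without loops}&\FF_2\\
\text{string with one loop}&\FF_2[e]/(e^2-e)\\
\text{string with two loops}&\FF_2\langle e,e'\rangle/(e^2-e,\ e'^2-e')\\
\text{band}&\FF_2[T,T^{-1}]
\end{array}
$$
The idempotents are assigned to the loops. In each band we fix one $\beta$-arrow.

\begin{definition}\label{Kw}
Let $w$ be primitive and let $V$ be a finite dimensional $\Lambda_w$-module. The marked space $K(w,V)$ is the sum of copies $V_v$ of $V$, one in degree $\deg v$ for each vertex $v$, with the following structure.
\begin{enumerate}
\item The Bockstein filtration is split by the $V_v$, and $V_v$ lies in the layer $\varepsilon(v)$.
\item The maps $\beta_r$ and $t$ are the identity of $V$ along the arrows with these labels, except that the fixed arrow of a band acts by $T$. On the other summands $t=0$.
\item Both $L$ and $M$ contain $\im t$. A loop at $v$ with idempotent $e$ adds $\ker e\subseteq V_v$ to $L$ and $\im e\subseteq V_v$ to $M$.
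\item Let a dotted edge join $v\ne v'$. By primitivity $\omega(v)\ne\omega(v')$; say $\omega(v)<\omega(v')$ lexicographically. This edge adds the diagonal of $V_v\oplus V_{v'}$ to $L$, and $V_{v'}$ to $M$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{marked}
The spaces $K(w,V)$, with $w$ primitive and $V$ indecomposable, both taken up to isomorphism, form a complete list of indecomposable marked spaces without repetitions. The space $K(w,V)$ is admissible if and only if $w$ is.
\end{proposition}

\begin{proof}
Choose one basis of $K$ adapted to the Bockstein filtration and to the maps $\beta_r$. Choose another adapted to $L$, $M$ and $t$. The transition matrices, one in each degree, form a representation of the bunch \eqref{bunch} in which all matrices are invertible. Every such representation arises in this way. Changes of adapted bases are exactly the transformations allowed for the bunch. So Theorem \ref{cited} applies.

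In a word of that theorem, contract each pair $x-y$ to a vertex and draw each sign $\sim$ as an edge. The quotient by the symmetries of the word is a diagram; a reflection in a pair $*\sim *$ produces a loop. The quadruple of a vertex records the whole word as seen from that vertex. Hence two vertices of the word have the same quadruple exactly when a symmetry takes one to the other, and the quotient is primitive. Conversely, we recover the word from a primitive diagram by reflecting it in its loops, or by unrolling it if it is a cycle. Under this correspondence the representations of Theorem \ref{cited} become the spaces $K(w,V)$.

Each of $b$ and $t$ either kills $V_v$ or maps it isomorphically onto the summand at the end of the corresponding arrow. This proves the last claim.
\end{proof}

For admissible $w$, let $\sS(w,V)$ be the system without odd torsion whose Adem space is $\widehat{K(w,V)}$. Its complex can be written down directly. Place $\ZZ^{\dim V}$ at each vertex. Let the differential be $2^r$ along each arrow $\beta_r$, multiplied on the fixed arrow of a band by an invertible integral lift of $T$. Then add two complexes $\ZZ\xrightarrow{2}\ZZ$ for each basis vector $u$ of $U$, with bases $u_{-2},u_{-1}$ and $u_1,u_2$. The operator $s$ is given by \eqref{s}.

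Propositions \ref{bock} and \ref{marked}, Theorem \ref{red} and Corollary \ref{top} now give the main result.

\begin{theorem}\label{main}
Every cohomology system is a finite direct sum of indecomposable ones, unique up to order and isomorphism. The following list of indecomposable systems is complete and has no repetitions:
\begin{enumerate}
\item the elementary systems $\ZZ\xrightarrow{q}\ZZ$, for every odd prime power $q$ and every pair of adjacent degrees;
\item the free systems, one for each degree of the generator;
\item the strings and bands $\sS(w,V)$, where $w$ is an admissible primitive diagram and $V$ is an indecomposable finite dimensional $\Lambda_w$-module.
\end{enumerate}
For a finite spectrum $X$, the module $\tau_{\le1}\Sph\wedge X$ is uniquely a wedge of indecomposable modules, which correspond to the summands of $\sS(X)$. The multiplicities of these summands form a complete set of invariants of the module.
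\end{theorem}

\section{Realization of strings and bands by finite spectra}

\begin{example}
Suppose that $H(C)$ lies in degrees $0,1,2$. Then there are no free summands and $U=0$. So all dotted edges are loops and all idempotents act by zero. Omitting the loops, the possible diagrams are
$$\bullet\ ,\qquad\bullet\xrightarrow{\beta_r}\bullet\ ,\qquad
\bullet\xleftarrow{\beta_r}\bullet\xrightarrow{\ t\ }\bullet\xleftarrow{\beta_{r'}}\bullet\ ,$$
where in the last one either or both outer vertices may be absent. These are the spheres, the Moore spectra and the four types of Chang complexes \cite{C}. For spectra with cells in dimensions $0,1,2$ the map $[X,Y]\to[X,P\wedge Y]$ is onto by connectivity, so we recover their homotopy classification.
\end{example}

All four kinds of diagrams occur in topology, with arbitrary length and arbitrary $V$.

\begin{theorem}\label{real}
Let $w$ be a primitive diagram in which all arrows $\beta_r$ have $r\ge3$. Then for every $V$ there is a finite spectrum $X$ with $\sS(X)\cong\sS(w,V)$. In particular, every system whose integral cohomology has no direct summand $\ZZ/2$ or $\ZZ/4$ is the system of a finite spectrum.
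\end{theorem}

\begin{proof}
Put $K=K(w,V)$ and choose $\sigma,\pi$. On $K$ we have $b=0$. Also $K=\sigma U\oplus\ker\pi$, and $t$ is an operator of square zero on $\ker\pi$. Choose a basis of $\sigma U$ and a Jordan basis of $\ker\pi$. They give a wedge $W$ of suspensions of $J$, $C\eta$ and $S^0$ with $H^*(W;\FF_2)=\hat K$ as an $\kA(1)$-module. We must insert the higher Bockstein operations.

Let $D$ be a sum of elementary chain complexes, without odd torsion, whose dual has Bockstein space $K$. Lift the basis of $D/2$ dual to the chosen basis of $K$ to a basis of $D$. Then $C_*(W)=D^0\oplus E$, where $D^0$ is $D$ with zero differential and $E$ is spanned by the four outer cells of the Jokers. Write $D=D'\oplus D''$ as a graded group, with $D'$ spanned by the sources of the non-zero differentials. Let $\pr$ be the projection onto $D'$, extended by zero on $E$. Since all $r\ge3$, the differential of $D$ equals $8\delta\,\pr$ for some $\delta:D'\to D''$ of degree $-1$.

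Write $S(D)$ for the wedge of spheres with homology $D^0$, and similarly $S(D')$. Since $2\eta=0$, there are maps $S^2\to C\eta$ and $C\eta\to S^0$ of degree $2$. By Example \ref{joker} they also give maps $S^2\to J\to S^2$, each of degree $2$ on the middle cell. Working summand by summand, we obtain
$$S(D)\xrightarrow{\ u\ }W\xrightarrow{\ v\ }S(D),$$
which induce twice the inclusion of $D^0$ and twice the projection onto it. The matrix of $vu$ has diagonal entries $4$. Its other entries lie in $\pi_2\Sph=\ZZ/2$, one for each summand $C\eta$. Hence $2vu=8$. So the maps
$$u'=2u\delta:\Sigma^{-1}S(D')\to W,\qquad v'=\pr\,v:W\to S(D')$$
satisfy $v'u'=8\,\pr\,\delta=0$.

Let $Y$ be the fibre of $v'$. With suitable orientations, $C_*(Y)=\Sigma^{-1}D'\oplus C_*(W)$ has the differential
$$\partial(x,y)=(-2\,\pr\,y,\ \partial_Wy).$$
Lift $u'$ to $g:\Sigma^{-1}S(D')\to Y$. Up to chain homotopy, $g$ acts on chains by $x\mapsto(\mu x,4\delta x)$ for some $\mu$. Changing the lift by a map which factors through the canonical map $\Sigma^{-1}S(D')\to Y$, we may assume $\mu=1$.

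Let $X$ be the cone of $g$. Our chain map is a split monomorphism of graded groups, so $C_*(X)$ is homotopy equivalent to its cokernel. The map $(x,y)\mapsto y-4\delta x$ identifies this cokernel with the group $C_*(W)$, with differential $\partial_W+8\delta\,\pr$. Thus $C_*(X)\simeq D\oplus E$, as required.

Modulo $2$ all these differentials vanish, and both $Y\to X$ and $Y\to W$ induce the projection $(x,y)\mapsto y$. So they embed $H^*(X;\FF_2)$ and $H^*(W;\FF_2)$ into $H^*(Y;\FF_2)$ in the same way. By naturality the two operations $\Sq^2$ coincide, and $\sS(X)\cong\sS(w,V)$.

A system as in the last claim has no free summands and no arrows $\beta_1,\beta_2$. It is realized by a wedge of such spectra and odd Moore spectra.
\end{proof}

\begin{example}\label{band}
For $m\ge1$ join a vertex of degree $0$ to a vertex of degree $3m$ by two oriented paths of length $2m$, with labels
$$\beta_3,t,\beta_3,t,\dots,\beta_3,t\qquad\text{and}\qquad t,\beta_3,t,\beta_3,\dots,t,\beta_3 .$$
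This band is primitive. The modules $\FF_2[T]/(T^3+T+1)$ and $\FF_2[T]/(T^3+T^2+1)$ give two indecomposable finite spectra with non-isomorphic systems. They have the same integral cohomology and the same $\kA(1)$-module, which is a sum of two-dimensional modules. By a change of bases, $T$ can be moved to any arrow. So the two Adem spaces agree in every interval of degrees which omits $0$ or $3m$. Thus no invariants computed in intervals of bounded length can be complete.
\end{example}

\begin{remark}
We do not determine which strings and bands with arrows $\beta_1$ or $\beta_2$ occur for spectra. Some do not. The oriented path $t,\beta_1,t$ is excluded by the relation $\Sq^2\Sq^1\Sq^2=\Sq^1\Sq^4+\Sq^4\Sq^1$, see \cite{A}.
\end{remark}

\section{Other Postnikov sections}

For an odd prime $p$, the first Postnikov section of $\Sph_{(p)}$ different from $H\ZZ_{(p)}$ is $\tau_{\le2p-3}\Sph_{(p)}$. The next result therefore shows that Theorem \ref{main} reaches the boundary of the tame range at every prime. Recall that the classification of triples of flags of arbitrary length in a vector space is a wild problem.

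\begin{theorem}\label{wild}
Let $k=2$ if $p=2$, and $k=2p-3$ if $p$ is odd. Put $R=\tau_{\le k}\Sph_{(p)}$. To each triple of flags in $\FF_p^d$ one can assign a finite spectrum $X$ so that two triples are isomorphic if and only if the corresponding $R$-modules $R\wedge X$ are equivalent.
\end{theorem}

\begin{proof}
We work $p$-locally. Let $\gamma$ be $\eta^2$ or $\alpha_1$. It generates $\pi_kR=\ZZ/p$, and $\gamma^2=0$ in $\pi_*\Sph$. Put $m=k+1\ge3$. There is a spectrum $W=S^0\cup_\gamma e^m\cup e^{2m}$ with $W/S^0=S^m\cup_\gamma e^{2m}$. Choose $N$ so that $p^N$ kills the cokernel of the Hurewicz map of $W$ and the torsion of $\pi_*(R\wedge W)$.

Let the flags be $0=F_{i,0}\subseteq F_{i,1}\subseteq\dots\subseteq F_{i,l}=\FF_p^d$, for $i=0,1,2$. Lift a basis adapted to the $i$-th flag to a basis of $H_{im}(W^{\vee d})=\ZZ_{(p)}^d$. For a basis vector $x$, let $h$ be the least index such that $F_{i,h}$ contains its reduction. Choose $a_x\in\pi_{im}(W^{\vee d})$ with Hurewicz image $p^{N+h}x$. Obtain $X$ from $W^{\vee d}$ by attaching cells along all the maps $p^Na_x$. Then $H_{im}(X)=\ZZ_{(p)}^d/\Gamma_i$, where $\Gamma_i$ is spanned by the vectors $p^{2N+h}x$. The image in $\FF_p^d$ of the subgroup killed by $p^{2N+h}$ is $F_{i,h}$.

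Suppose that $R\wedge X\to R\wedge X'$ is an equivalence. Make it cellular, and let $g_i$ be its matrix on the cells of dimension $im$. By the above, $g_i$ modulo $p$ is an isomorphism of the $i$-th flags. For $i=0,1$ the cells of dimensions $im$ and $im+1$ form a subquotient $M_i$ of $X$, which is a Moore spectrum. The cells of dimension $(i+1)m$ are attached to it by $\gamma$ times the identity matrix. The map
$$\FF_p^d=H_{im}(M_i)\otimes\pi_kR\longrightarrow\pi_{im+k}(R\wedge M_i)$$
is injective, and likewise for $X'$. Compatibility with attaching maps thus gives $g_i\equiv g_{i+1}\pmod p$. So the triples are isomorphic.

Conversely, let $g$ be an isomorphism of triples. In the bases adapted to the $i$-th flags it is block triangular. A block triangular lift $g_i$ then carries $\Gamma_i$ onto $\Gamma_i'$. Since $p\gamma=0$ and $\pi_{2m-1}R=0$, the module $R\wedge W$ has endomorphisms of degrees $(p,0,0)$ and $(0,0,p)$ on its three cells. With the identity, they give all triples of degrees that are congruent modulo $p$. Hence $(g_0,g_1,g_2)$ is induced by an automorphism of $R\wedge W^{\vee d}$. The attaching maps $p^Na_x$ lie in $p^N\pi_*(R\wedge W^{\vee d})$, which is torsion free and so embeds into homology. Therefore the automorphism carries the attaching maps of $X$ to those of $X'$, up to a change of basis. It induces an equivalence $R\wedge X\simeq R\wedge X'$.
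\end{proof}

\appendix
\section{Bunches of semi-chains}

We state the classification theorem used in Proposition \ref{marked}. The definitions follow \cite[Appendix B]{BuD}.

A \emph{bunch} consists of pairs of chains $\dE_n,\dF_n$ and a symmetric relation $\sim$ on their disjoint union, such that each letter has at most one partner, possibly itself. A \emph{representation} is a finite family of matrices. The $n$-th matrix has horizontal stripes indexed by $\dE_n$ and vertical stripes indexed by $\dF_n$. A letter with $x\sim x$ gives two incomparable stripes, and distinct partners give stripes of equal size. One may change the basis in each stripe, simultaneously for distinct partners. One may also add basis vectors of a smaller stripe to those of a larger one. We only need \emph{invertible} representations, those in which all matrices are invertible.

Write $x-y$ if one of these letters is in $\dE_n$ and the other in $\dF_n$. By a \emph{word} we mean a finite or two-sided periodic sequence of letters joined alternately by $-$ and $\sim$. We require that every letter be adjacent to a sign $-$, and that every letter which has a partner be adjacent to a sign $\sim$. Words are taken up to shift and reversal. A word is \emph{symmetric} if it is invariant under reflection in one of its pairs $x\sim x$.

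\begin{theorem}[\cite{Bo,CB2,De}]\label{cited}
Over any field $\mathbf k$, the isomorphism classes of indecomposable invertible representations correspond bijectively to pairs consisting of a word and an isomorphism class of indecomposable finite dimensional modules $V$ over the following algebra:
\begin{itemize}
\item $\mathbf k$, for a finite non-symmetric word;
\item $\mathbf k[e]/(e^2-e)$, for a finite symmetric word;
\item $\mathbf k[T,T^{-1}]$, for a periodic non-symmetric word;
\item $\mathbf k\langle e,e'\rangle/(e^2-e,\ e'^2-e')$, for a periodic symmetric word.
\end{itemize}
The representation is built on the quotient of the word by its symmetries. Each letter contributes a copy of $V$. Each sign $-$ contributes an identity map, one of which is replaced by $T$ in the third case. At a folded pair $x\sim x$ the two stripes are the kernel and the image of the corresponding idempotent. At any other pair $x\sim x$ they are two complementary subspaces of $V\oplus V$: the diagonal, and the summand on the side where the word continues with the lexicographically larger sequence.
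\end{theorem}

This form of the answer is due to Crawley-Boevey \cite{CB2}. The proofs of Bondarenko \cite{Bo} and Deng \cite{De} cover all fields, including $\FF_2$. The full theorem also allows words with an end letter not adjacent to a sign $-$; these give exactly the non-invertible representations. The sources normalize the two complementary subspaces in different ways, and none of our arguments depends on that normalization.

\end{document}
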